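# Graph Energy and the Minimax Rate for Spillover Effects: Spectral Balancing on General and Neighborhood Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the average spillover effect can be estimated when $n$ units on a known network are treated independently at random. When baseline outcomes are bounded in mean square, the minimax risk is given up to constants by an explicit nuclear norm program. This holds on every graph for additive spillovers, and on every graph with comparable degrees for nonlinear ones. For uniformly bounded outcomes, a companion program gives the risk up to a logarithm. On a vertex-transitive graph of degree $d$ with anonymous interference, the rate is $nd^2/\mathcal E^2$, where $\mathcal E$ is the sum of the absolute adjacency eigenvalues. On random neighborhood graphs in dimension $m\ge2$, the rate for bounded outcomes is $d^{1+1/m}/n$, with no logarithmic loss. This improves polynomially on the Horvitz–Thompson rate $d^2/n$, which we show is optimal once anonymity is dropped. The optimal estimator regresses out a constant fraction of all adjacency eigenvectors, and its analysis never asks whether they converge.

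## 1 Introduction

In a Bernoulli experiment on a network, each unit is treated independently with probability $\pi$, and its outcome may respond to the treatments of its neighbors. The average indirect effect $\tau$ measures this spillover (Hu, Li and Wager, 2022). Let $A$ be the adjacency matrix, $Y$ the outcome vector, and $Z$ the centered and rescaled treatment vector. The Horvitz–Thompson estimator $n^{-1}Y^\top AZ$ is unbiased. Its variance can be of order $d^2/n$ when degrees are of order $d$, so it can fail once $d\gtrsim\sqrt n$.

*Spectral balancing* reduces this variance in three steps.

1. Form the Horvitz–Thompson weights $AZ$.
2. Regress these weights on the leading eigenvectors of $A$, and keep the residuals.
3. Rescale the residuals to remove bias, and average them against $Y$.

The second step is due to Li and Wager (2022). For networks drawn from a low-rank graphon, they obtain squared error of order $d/n$ by showing that the leading eigenvectors estimate graphon eigenfunctions. They leave the optimal rate for $\tau$ open, and call for formal lower bounds.

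An experimenter, however, is handed one particular network, and its spectrum may look nothing like that of a low-rank graphon. Spatial networks are a basic example. We therefore take up the question in its design-based form: *for a given network, what is the smallest worst-case error with which $\tau$ can be estimated?*

### 1.1 Main contributions

**Rates on general graphs.** We introduce a quantity $\omega$, the value of a semidefinite program of polynomial size. Its square determines the minimax risk (Theorem 1). Under anonymous interference, where a unit responds only to its own treatment and the treated fraction of its neighbors, it is
$$
\omega=\max\Big\{\frac1n\sum_i\theta_i:\ |\theta_i|\le1,\ \big\|\mathrm{diag}(\theta_i/d_i)\,A\big\|_*\le\sqrt n\Big\}.
$$
Here $d_i$ is the degree of unit $i$ and $\|\cdot\|_*$ is the nuclear norm. On vertex-transitive graphs this reduces to a formula in the graph energy $\mathcal E=\|A\|_*$ (Corollary 1).

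**Rates on neighborhood graphs.** Suppose units are random points in $[0,1]^m$, joined when they lie within distance $\varepsilon$.

- With anonymous interference the minimax rate is $d^{1+1/m}/n$, and spectral balancing attains it without knowing the positions or $m$ (Theorem 2). Consistent estimation is thus possible exactly when $d=o(n^{m/(m+1)})$.
- Without anonymity the rate is $d^2/n$ (Theorem 3).

| Network | Anonymous | Not anonymous |
|---|---|---|
| General | $(\omega^{\rm an})^2$ | $(\omega^{\rm gen})^2$ |
| Vertex-transitive | $nd^2/\mathcal E^2$ | $(\omega^{\rm gen})^2$ |
| Neighborhood graph, $m\ge2$ | $d^{1+1/m}/n$ | $d^2/n$ |

*Table 1. Minimax squared error, to be truncated at 1. The first two rows are sharp for mean-square bounded baselines, subject in the first row to the conditions in Theorem 1. The last row is sharp for bounded outcomes.*

**Perspective: balancing without estimating eigenvectors.** Our approach comes from Green, Balakrishnan and Tibshirani (2021). They showed that regression on graph eigenvectors can be minimax optimal even when the available eigenvector convergence rates are far too slow to explain it. Their method is to condition on the graph, bound the error by a quadratic form and an eigenvalue, and prove one-sided bounds of the right order for those two quantities.

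That method is what makes Theorem 2 accessible. The regression in step 2 will have order $n$ degrees of freedom, whereas the continuum approximations reviewed by Green et al. reach only about $n/d$ eigenpairs. We bound the risk by leverage scores, and control each score through the quadratic form $\|Au\|^2$ of a single test vector $u$.

### 1.2 Related work

**Estimation under Bernoulli designs.** Hu, Li and Wager (2022) introduced the unbiased estimator above. Cortez-Rodriguez, Eichhorn and Yu (2023) give unbiased estimators under low-order interactions, and Harshaw et al. (2023) treat linear exposure models. Closest to us are Li and Wager (2022) and Lu, Li and Liu (2024). The latter work on a fixed graph with additive spillovers. They prove the $d^2/n$ variance bound for Horvitz–Thompson, establish limit theorems for an eigenvector adjustment, and exhibit gains in several network models. For the neighborhood graphs of Section 4, we know of no earlier worst-case guarantee of smaller order than $d^2/n$.

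**Minimax theory.** Kandiros, Harshaw and Sävje (2026) bound the minimax risk under arbitrary neighborhood interference, through a conflict graph. Karwa and Airoldi (2026) obtain minimax rates in several interference models. Both allow the design to be optimized, whereas ours is fixed. Delarue and Lobel (2026) consider Bernoulli designs on vertex-transitive graphs, and optimize over static linear estimators of the global effect. Our lower bounds apply to all estimators.

**Borrowed tools.**

- Relating minimax risk to a modulus of continuity follows Donoho (1994).
- The matrix factorizations, and the use of noise shaped by one factor, are familiar from differential privacy (Edmonds, Nikolov and Ullman, 2020).
- The variance calculation combines the discrete Skorokhod isometry (Privault, 2008) with the variance drop argument of Madiman and Barron (2007).
- For ridge leverage scores and their variational form, see Alaoui and Mahoney (2015) and Pauwels, Bach and Vert (2018).
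- Our test vectors resemble the samplets of Harbrecht and Multerer (2022). The scale $d^{1/2-1/(2m)}$ at which we use them is classical in geometric discrepancy (Matoušek, 1999).

**Roadmap.** Section 2 defines the model and the estimators. Sections 3 and 4 treat general and neighborhood graphs, and Section 5 discusses what remains open. All proofs are in the appendices.

**Notation.** We write $\|\cdot\|$ for Euclidean norm, and $\|\cdot\|_{\rm op}$, $\|\cdot\|_F$, $\|\cdot\|_*$ for operator, Frobenius and nuclear norm. Also $\langle Q,T\rangle=\sum_{ij}Q_{ij}T_{ij}$, $\mathbf 1$ is the vector of ones, and $\mathbb I$ is an indicator. The matrix $Q^\circ$ is $Q$ with its diagonal set to zero.

## 2 Preliminaries

### 2.1 Bernoulli experiments on a network

Let $G$ be a simple undirected graph on $[n]$ with no isolated vertices. Put
$$
P_{ij}=A_{ij}/d_i,\qquad \kappa=\max_j\sum_iP_{ij}.
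$$
Then $1\le\kappa\le d_{\max}/d_{\min}$. The treatments $W_j$ are independent Bernoulli$(\pi)$ variables, with $\pi\in(0,1)$ fixed. Set $\sigma^2=\pi(1-\pi)$ and $Z_j=(W_j-\pi)/\sigma^2$. For a function $h$ on $\{0,1\}^n$, let $D_jh$ be its value at $w_j=1$ minus its value at $w_j=0$.

**Definition 1 (Outcome schedule).** A *schedule* is a map $y:\{0,1\}^n\to\mathbb R^n$ such that
$$
|D_iy_i|\le1,\qquad |D_jy_i|\le P_{ij}\quad(j\ne i).
$$
We observe $W$ and $Y=y(W)$. The *baseline* is $b=\mathbb E\,y(W)$. The *spillover matrix* $T$ has zero diagonal and entries $T_{ij}=\mathbb E\,D_jy_i(W)$ for $j\neq i$. The indirect effect is
$$
\tau=\tau(T)=n^{-1}\mathbf 1^\top T\mathbf 1 .
$$
A schedule is *anonymous* if $y_i(w)=f_i(w_i,(Pw)_i)$ for some functions $f_i$. It is *additive* if it is affine in $w$.

**Definition 2 (Model classes).** The class $\mathcal F_\infty^{\rm gen}$ contains the schedules with $\max_i|b_i|\le1$. The class $\mathcal F_2^{\rm gen}$ contains those with $n^{-1}\|b\|^2\le1$. The anonymous members of $\mathcal F_r^{\rm gen}$ form $\mathcal F_r^{\rm an}$. For $r\in\{2,\infty\}$ and $\bullet\in\{{\rm an},{\rm gen}\}$, the minimax risk is
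$$
\mathcal R_r^\bullet=\inf_{\hat\tau}\ \sup_{y\in\mathcal F_r^\bullet}\ \mathbb E(\hat\tau-\tau)^2,
$$
where the infimum is over all estimators.

After rescaling, $\mathcal F^{\rm an}_\infty$ contains the bounded smooth outcome functions of Li and Wager (2022). The spillover matrices of the general and anonymous classes lie respectively in
$$
\mathcal T^{\rm gen}=\{T:|T_{ij}|\le P_{ij}\},\qquad \mathcal T^{\rm an}=\{\mathrm{diag}(\theta)P:|\theta_i|\le1\}.
$$
The second assertion holds because the treatments of a unit's neighbors are exchangeable. In particular $|\tau|\le1$, so every minimax risk is at most 1.

### 2.2 Spectral balancing

Each matrix $Q$ defines a linear estimator $\hat\tau_Q=n^{-1}Y^\top QZ$. Let $(\lambda_k,v_k)$ be orthonormal eigenpairs of $A$. For $t>0$ define the smoother and its leverage scores,
$$
H_t=\sum_k\frac{\lambda_k^2}{\lambda_k^2+t^2}\,v_kv_k^\top,\qquad \ell_i(t)=(H_t)_{ii}>0 .
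$$
The residual of the Horvitz–Thompson weights is $(I-H_t)AZ=t^2A(A^2+t^2I)^{-1}Z$. The *spectral balancing estimator* $\hat\tau_t$ is the linear estimator with
$$
Q_t=\Big[\mathrm{diag}\big(d_i/\ell_i(t)\big)\,A(A^2+t^2I)^{-1}\Big]^\circ .
$$
We let $\hat t$ minimize
$$
V(t)=\frac1{n^2t^2}\sum_i\Big(\frac{d_i}{\ell_i(t)}\Big)^2
$$
over the powers of two in $[1,n]$. This choice depends only on the graph.

### 2.3 A modulus for spillover estimation

Let
$$
\mathcal S_2=\{\Sigma\succeq0:\mathrm{tr}\,\Sigma\le n\},\qquad \mathcal S_\infty=\{\Sigma\succeq0:\max_i\Sigma_{ii}\le1\},
$$
and define
$$
N_r(Q)^2=\max_{\Sigma\in\mathcal S_r}\mathrm{tr}(Q^\top\Sigma Q),\qquad \mathcal B_r=\{LR:\ LL^\top\in\mathcal S_r,\ \|R\|_F\le1\}.
$$
The inner dimension of the product $LR$ is arbitrary. The *modulus* is
$$
\omega_r^\bullet=\max\{\tau(T):T\in\mathcal T^\bullet\cap\mathcal B_r\}.
$$
We have $N_2(Q)=\sqrt n\|Q\|_{\rm op}$ and $\mathcal B_2=\{T:\|T\|_*\le\sqrt n\}$ (Appendix A.2). Thus $\omega_2^{\rm an}$ is the program displayed in Section 1.1.

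## 3 Minimax Rates on General Graphs

### 3.1 Matching upper and lower bounds

**Theorem 1.** *For every graph without isolated vertices, and for $\bullet\in\{{\rm an},{\rm gen}\}$,*
$$
\frac{(\omega_2^\bullet)^2}{64}\le\mathcal R_2^\bullet\le\frac{21\kappa}{\sigma^4}(\omega_2^\bullet)^2,\qquad\quad
\frac{(\omega_\infty^\bullet)^2}{16\log(16n)}\le\mathcal R_\infty^\bullet\le\frac{21\kappa}{\sigma^4}(\omega_\infty^\bullet)^2 .
$$
*The upper bounds are attained by linear estimators. If the classes are restricted to additive schedules, all four inequalities hold with $\kappa$ replaced by 1.*

Some remarks:

- *Computation.* The optimal weights solve the convex program in Proposition 2, which is a semidefinite program in $O(n^2)$ variables.
- *Total effects.* The same rates hold for the sum of the direct and indirect effects (Appendix E). For additive schedules this sum is the contrast between treating everyone and treating no one.
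- *Hubs.* The factor $\kappa$ cannot simply be deleted for nonlinear schedules. Join a hub $0$ to all other vertices, and match those vertices in pairs $\{i,i'\}$. Proposition 2, with $Q$ equal to twice the adjacency matrix of the matching, gives $\omega_r^{\rm an}\le3/\sqrt n$. Yet the anonymous schedule $y_0=0$, $y_i=w_0w_{i'}/2$ has $\tau=\pi(n-1)/n$, and it produces the same data as $y\equiv0$ whenever $W_0=0$. The minimax risk therefore stays bounded away from zero.

### 3.2 Graph energy

The *energy* of a graph is $\mathcal E=\sum_k|\lambda_k|$ (Gutman, 1978).

**Corollary 1.** *If $G$ is vertex-transitive with degree $d$, then*
$$
\omega_2^{\rm an}=\omega_\infty^{\rm an}=\min\{1,\ d\sqrt n/\mathcal E\}.
$$
*Along any sequence of such graphs, $\mathcal R_2^{\rm an}\to0$ if and only if $\mathcal E/(d\sqrt n)\to\infty$.*

Since $\sum_k\lambda_k^2=nd$ and $|\lambda_k|\le d$, we have $n\le\mathcal E\le n\sqrt d$. The rate therefore lies between $d/n$ and $d^2/n$.

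The whole range occurs. Take disjoint copies of the $k$-dimensional hypercube, and replace each vertex by $q$ nonadjacent twins. Then $d=kq$ and $\mathcal E\asymp n\sqrt k$, so the rate is $\min\{1,d^2/(kn)\}$. Degrees alone do not determine the difficulty of the problem.

### 3.3 Analysis

Theorem 1 follows from three statements. The first is a bias-variance decomposition on a fixed graph.

**Proposition 1.** *If $Q$ has zero diagonal and $y\in\mathcal F_r^{\rm gen}$, then*
$$
\mathbb E\hat\tau_Q=\frac{\langle Q,T\rangle}n,\qquad \mathrm{Var}(\hat\tau_Q)\le\frac{5\kappa}{\sigma^4}\frac{N_r(Q)^2}{n^2}.
$$
*For additive $y$, the factor $\kappa$ can be omitted.*

The second identifies the best trade-off between these two terms.

**Proposition 2.** *For every $Q$ we have $N_r(Q^\circ)\le2N_r(Q)$. Moreover,*
$$
\omega_r^\bullet=\min_Q\Big\{\frac{N_r(Q)}n+\max_{T\in\mathcal T^\bullet}\frac{\langle\mathbf 1\mathbf 1^\top-Q,T\rangle}n\Big\}.
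$$

The third turns a factorization of a spillover matrix into a lower bound.

**Proposition 3.** *Suppose $T\in\mathcal T^\bullet$ and $T=LR$ with $\|R\|_F\le1$.*

*(a) If $LL^\top\in\mathcal S_2$, then $\mathcal R_2^\bullet\ge\tau(T)^2/64$.*

*(b) If $LL^\top\in\mathcal S_\infty$, then $\mathcal R_\infty^\bullet\ge\tau(T)^2/(16\log(16n))$.*

*(c) If every row of $L$ has $\ell^1$ norm at most 1, then $\mathcal R_\infty^\bullet\ge\tau(T)^2/64$.*

*Each bound already holds over the additive schedules in the class.*

## 4 Neighborhood Graphs

### 4.1 Upper and lower bounds

**Definition 3 (Neighborhood graph model).** Let $m\ge2$. The points $X_1,\dots,X_n$ are drawn independently from a density $p$ on $[0,1]^m$ with $0<p_{\min}\le p\le p_{\max}$. For $i\ne j$, set $A_{ij}=\mathbb I\{\|X_i-X_j\|\le\varepsilon\}$. Write
$$
d=n\varepsilon^m,\qquad t_0^2=d^{1-1/m}.
$$
We assume $\varepsilon\le1/4$ and $t_0^2\ge C_0\log n$, for a sufficiently large constant $C_0$.

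From here on, constants depend only on $m$, $p_{\min}$, $p_{\max}$ and $\pi$. No smoothness of $p$ is required. Risks are conditional on the points.

**Theorem 2.** *Under Definition 3, for each $\eta\in(0,1)$, the following holds with probability at least $1-\eta-1/n$:*
$$
\mathcal R_\infty^{\rm an}\ge c\,\eta\min\Big\{1,\frac{d^{1+1/m}}n\Big\},\qquad\quad
\sup_{y\in\mathcal F_\infty^{\rm an}}\mathbb E(\hat\tau_{\hat t}-\tau)^2\le\frac C\eta\,\frac{d^{1+1/m}}n .
$$
*The lower bound applies even to estimators that know the points.*

**Theorem 3.** *Under Definition 3, with probability at least $1-1/n$,*
$$
c\min\{1,d^2/n\}\le\mathcal R_\infty^{\rm gen}\le C\min\{1,d^2/n\}.
$$
*The Horvitz–Thompson estimator has risk at most $Cd^2/n$.*

Some remarks:

- *The exponent.* Heuristically, two units at the typical spacing $n^{-1/m}$ share all but about $t_0^2$ of their neighbors. Their exposures then differ with variance about $t_0^2/d^2$. Order $n$ such comparisons give squared error $d^2/(nt_0^2)=d^{1+1/m}/n$.
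- *Planar networks.* For $m=2$ the rate is $d^{3/2}/n$. Consistency is possible for $d=o(n^{2/3})$ with anonymity, but only for $d=o(n^{1/2})$ without it.
- *Degrees of freedom.* Proposition 5 and Jensen's inequality give $\mathrm{tr}\,H_{t_0}\ge c\sqrt\eta\,n$. The regression thus acts on a constant fraction of the spectrum.

### 4.2 Analysis

**Leverage scores.** The following bounds hold on every graph without isolated vertices.

**Proposition 4.** *For $y\in\mathcal F_\infty^{\rm an}$, the estimator $\hat\tau_t$ is unbiased and has variance at most $5\kappa\sigma^{-4}V(t)$. Moreover, for every $i$ and every nonzero $u\in\mathbb R^n$,*
$$
\ell_i(t)\ge\frac{(Au)_i^2}{\|Au\|^2+t^2\|u\|^2}.\tag{1}
$$

To use (1), we need a vector that correlates with the neighborhood of $i$ and has a small quadratic form $\|Au\|^2$. We place it near the boundary of that neighborhood, and make it locally orthogonal to polynomials.

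**Proposition 5.** *Under Definition 3, with probability at least $1-\eta-ne^{-ct_0^2}$,*
$$
\frac1n\sum_i\ell_i(t_0)^{-2}\le C/\eta .
$$

**Multiscale factorization.** For the lower bound we decompose $A$ across dyadic scales. This allows us to apply part (c) of Proposition 3, which loses no logarithm.

**Proposition 6.** *Under Definition 3, with probability at least $1-\eta$ there is a factorization $A=LR$ in which every row of $L$ has $\ell^1$ norm at most 1 and $\|R\|_F^2\le Cnt_0^2/\eta$.*

## 5 Discussion

The difficulty of estimating spillovers from a Bernoulli experiment is governed by the whole spectrum of the network. On neighborhood graphs, the optimal rate is reached by working deep in that spectrum, where one-sided bounds on quadratic forms still suffice.

Several questions remain.

- *General graphs.* For uniformly bounded outcomes, Theorem 1 leaves a factor $\log n$. For nonlinear schedules on graphs with hubs, it leaves a factor $\kappa$.
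- *Inference.* Proposition 4 and Chebyshev's inequality give finite-sample confidence intervals. We do not prove a limit law or identify sharp constants.
- *Other geometries.* Theorem 2 does not cover $m=1$, curved domains, or exposures with smoothly decaying weights.

## Appendix A Error bounds on a fixed graph

### A.1 Proof of Proposition 1

We use the identity $\mathbb E[hZ_j]=\mathbb E[D_jh]$ throughout. It gives the formula for the mean at once.

For the variance, put $g_j=\sum_iQ_{ij}y_i$. Let $g_j^1$ and $g_j^0$ denote $g_j$ with $w_j$ set to 1 and to 0. Define $\tilde g_j=(1-\pi)g_j^1+\pi g_j^0$, which does not depend on $w_j$. Checking both values of $W_j$ shows that $g_jZ_j=\tilde g_jZ_j+D_jg_j$. Hence
$$
n\hat\tau_Q=S_1+S_2,\qquad S_1=\sum_j\tilde g_jZ_j,\qquad S_2=\sum_jD_jg_j .
$$

*The first sum.* We have $\mathbb ES_1=0$. For $j\ne l$,
$$
\mathbb E[\tilde g_j\tilde g_lZ_jZ_l]=\mathbb E[D_jD_l(\tilde g_j\tilde g_l)]=\mathbb E[D_l\tilde g_j\cdot D_j\tilde g_l].
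$$
By convexity, $\mathbb E\tilde g_j^2\le\sigma^{-2}\mathbb Eg_j^2$ and $\mathbb E(D_l\tilde g_j)^2\le\sigma^{-2}\mathbb E(D_lg_j)^2$. Since $\mathbb EZ_j^2=\sigma^{-2}$, it follows that
$$
\mathbb ES_1^2\le\sigma^{-4}\,\mathrm{tr}(Q^\top\Sigma_0Q)+\sigma^{-2}\,\mathrm{tr}(Q^\top\Sigma_1Q),
$$
where $\Sigma_0=\mathbb E[yy^\top]$ and $\Sigma_1=\sum_l\mathbb E[D_ly\,D_ly^\top]$.

Definition 1 gives $(\Sigma_1)_{ii}\le1+1/d_i\le2$. The Efron–Stein inequality gives $(\Sigma_0)_{ii}\le b_i^2+2\sigma^2\le b_i^2+1/2$. So $\Sigma_0\in\frac32\mathcal S_r$ and $\Sigma_1\in2\mathcal S_r$. As $\sigma^2\le1/4$, we obtain
$$
\mathbb ES_1^2\le2\sigma^{-4}N_r(Q)^2 .\tag{2}
$$

*The second sum.* Write $S_2=\sum_ih_i$, where $h_i=\sum_jQ_{ij}D_jy_i$. If $y$ is additive then $S_2$ is constant, and (2) finishes the proof.

In general, $h_i$ depends only on the treatments in the closed neighborhood $\bar N_i$. Expand it in the orthonormal basis $\prod_{j\in S}\sigma Z_j$, indexed by $S\subseteq[n]$. The coefficient $\hat h_i(S)$ vanishes unless $S\subseteq\bar N_i$. If $j\in S\subseteq\bar N_i$, then $i\in\bar N_j$. Also $\sum_{i\in\bar N_j}1/d_i\le1+\kappa$. By Cauchy–Schwarz,
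$$
\mathrm{Var}(S_2)=\sum_{S\ne\emptyset}\Big(\sum_i\hat h_i(S)\Big)^2\le(1+\kappa)\sum_id_i\,\mathrm{Var}(h_i).\tag{3}
$$

Since $Q_{ii}=0$, Definition 1 gives $h_i^2\le d_i^{-1}\sum_jQ_{ij}^2$. Since $I\in\mathcal S_r$, we have $\|Q\|_F\le N_r(Q)$. Thus $\mathrm{Var}(S_2)\le2\kappa N_r(Q)^2$. Combining this with (2),
$$
\mathrm{Var}(n\hat\tau_Q)\le4(\sigma^{-4}+\kappa)N_r(Q)^2\le5\kappa\sigma^{-4}N_r(Q)^2.\qquad\square
$$

### A.2 Proof of Proposition 2

The set $\mathcal B_r$ is symmetric. It is convex, because
$$
aL_1R_1+(1-a)L_2R_2=\begin{bmatrix}\sqrt a\,L_1&\sqrt{1-a}\,L_2\end{bmatrix}\begin{bmatrix}\sqrt a\,R_1\\ \sqrt{1-a}\,R_2\end{bmatrix}.
$$
It is compact, because the polar decomposition lets us replace $L$ by $(LL^\top)^{1/2}$ without increasing $\|R\|_F$.

Its support function is $\max_L\|L^\top Q\|_F=N_r(Q)$, so $N_r$ is a norm. Directly from the definition, $N_2(Q)=\sqrt n\|Q\|_{\rm op}$. Duality of the operator and nuclear norms then identifies $\mathcal B_2$.

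Let $\Delta=Q-Q^\circ$. We have
$$
N_2(\Delta)=\sqrt n\max_i|Q_{ii}|\le N_2(Q),\qquad N_\infty(\Delta)=\|\Delta\|_F\le N_\infty(Q).
$$
The triangle inequality proves the first claim.

The function $N_r(Q)+\langle\mathbf 1\mathbf 1^\top-Q,T\rangle$ is continuous and convex in $Q$. It is affine in $T$, which ranges over the compact convex set $\mathcal T^\bullet$. The minimax theorem therefore allows us to exchange $\inf_Q$ and $\max_T$. For fixed $T$, the infimum over $Q$ is $n\tau(T)$ if $T\in\mathcal B_r$, and is $-\infty$ otherwise. This proves the identity. The minimum is attained because the objective is at least $N_r(Q)/n$. $\square$

### A.3 Proof of Proposition 4

Write $M_t=A(A^2+t^2I)^{-1}$ and $\Lambda=\mathrm{diag}(d_i/\ell_i(t))$. Since $P_{ii}=0$,
$$
\sum_j(Q_t)_{ij}P_{ij}=(M_tA)_{ii}/\ell_i(t)=1 .
$$
Hence $\langle Q_t,T\rangle=n\tau(T)$ for all $T\in\mathcal T^{\rm an}$, and $\hat\tau_t$ is unbiased.

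Next, $\|M_t\|_{\rm op}\le1/(2t)$. So for $\Sigma\in\mathcal S_\infty$,
$$
\mathrm{tr}(M_t\Lambda\Sigma\Lambda M_t)\le(2t)^{-2}\sum_i\Lambda_{ii}^2 .
$$
Proposition 2 now gives $N_\infty(Q_t)^2\le n^2V(t)$, and Proposition 1 bounds the variance.

Finally, let $e_i$ be the $i$th coordinate vector. Then $\ell_i(t)=\|(A^2+t^2I)^{-1/2}Ae_i\|^2$. Applying Cauchy–Schwarz to this vector and $(A^2+t^2I)^{1/2}u$ gives (1). $\square$

## Appendix B Lower bounds

**Proof of Proposition 3.** By symmetry we may assume $\tau(T)\ge0$.

*Parts (a) and (b).* Let $\xi$ be a standard Gaussian vector, independent of $W$, and let $s\in(0,1]$. Consider the two random additive schedules
$$
y^\pm(w)=sL\big[\xi\pm R(w-\pi\mathbf 1)\big].
$$
They have baseline $sL\xi$ and spillover matrices $\pm sT$. They are anonymous if $T\in\mathcal T^{\rm an}$.

The laws of $(W,\ \xi\pm R(W-\pi\mathbf 1))$ have Kullback–Leibler divergence $2\sigma^2\|R\|_F^2\le1/2$. By data processing and Pinsker's inequality, the two laws of $(W,Y)$ are within $1/2$ in total variation. Any estimator therefore satisfies
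$$
\mathbb P_+(\hat\tau\le0)+\mathbb P_-(\hat\tau>0)\ge1/2 .
$$
Under one of the two priors, its error is at least $s\tau(T)$ with probability at least $1/4$.

Take $s^2=1/8$ in part (a), and $s^2=1/(2\log(16n))$ in part (b). The baseline then violates its constraint with probability at most $1/8$. In part (a) this is Markov's inequality, and in part (b) it is a Gaussian union bound. Removing that event shows that the worst-case risk is at least $s^2\tau(T)^2/8$.

*Part (c).* Give $\xi$ independent coordinates with density $f(x)=\frac{15}{16}(1-x^2)^2$ on $[-1,1]$, and set
$$
y^\pm(w)=L\big[\xi\pm\tfrac14R(w-\pi\mathbf 1)\big].
$$
Now $\max_i|b_i|\le1$ always holds. Since $\int((\sqrt f)')^2=5/2$, we have
$$
\int\big(\sqrt{f(x+a)}-\sqrt{f(x)}\big)^2dx\le\tfrac52a^2 .
$$
Squared Hellinger distance is subadditive over products. So the laws of $(W,Y)$ are at squared Hellinger distance at most
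$$
\tfrac52\cdot\tfrac14\,\sigma^2\|R\|_F^2<\tfrac14 .
$$
Their total variation distance is thus below $1/2$. The preceding argument gives risk at least $\frac14(\tau(T)/4)^2$. $\square$

## Appendix C Leverage scores on neighborhood graphs

This appendix proves Proposition 5. Put $\delta=n^{-1/m}$, so that $t_0^2=(\varepsilon/\delta)^{m-1}$. By taking $C_0$ large, we may assume that $n$ and $\varepsilon/\delta$ exceed any required constant.

### C.1 Two deterministic estimates

**Lemma 1.** *Let $K_1,\dots,K_M$ be disjoint cubes of side $\delta$ in $\mathbb R^m$, where $m\ge2$. Let $\nu_a$ be a signed measure on $K_a$, of total variation at most $J$, which annihilates all polynomials of degree less than $m$. Then $\nu=\sum_a\nu_a$ satisfies*
$$
\int\nu(B(z,\varepsilon))^2\,dz\le CJ^2M\delta\,\varepsilon^{m-1}.
$$

*Proof.* Let $g\in L^2$ have Fourier transform supported in $\{\|\zeta\|\le\Omega\}$. Then $\|\partial^\alpha g\|_2\le\Omega^{|\alpha|}\|g\|_2$. On a cube $K$ of side $s$, the Sobolev inequality reads
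$$
\sup_K|g|^2\le Cs^{-m}\sum_{|\alpha|\le m}s^{2|\alpha|}\|\partial^\alpha g\|_{L^2(K)}^2 .
$$
Consequently, for any family of cubes with disjoint interiors and common side $s\le1/\Omega$,
$$
\sum_K\sup_K|g|^2\le Cs^{-m}\|g\|_2^2 .\tag{4}
$$

Suppose first that $\Omega\delta\le1$. Subtracting a Taylor polynomial gives
$$
\Big|\int g\,d\nu_a\Big|\le CJ\delta^m\max_{|\alpha|=m}\sup_{K_a}|\partial^\alpha g| .
$$
Apply Cauchy–Schwarz over $a$, and then (4) to each $\partial^\alpha g$. This yields
$$
\Big|\int g\,d\nu\Big|^2\le CJ^2M\delta^m\Omega^{2m}\|g\|_2^2 .
$$

If instead $\Omega\delta>1$, split each $K_a$ into congruent cubes with side in $[1/(2\Omega),1/\Omega]$. Then (4) gives $|\int g\,d\nu|^2\le CJ^2M\Omega^m\|g\|_2^2$.

Taking the supremum over $g$, in both cases we have
$$
\int_{\|\zeta\|\le\Omega}|\hat\nu(\zeta)|^2d\zeta\le CJ^2M\,\Omega^m\min\{1,(\Omega\delta)^m\}.
$$
Now sum over the dyadic shells with outer radii $\Omega=2^k/\delta$, $k\in\mathbb Z$. Since $m\ge2$,
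$$
\int\|\zeta\|^{-m-1}|\hat\nu(\zeta)|^2d\zeta\le CJ^2M\delta\sum_{k\in\mathbb Z}2^{-k}\min\{1,2^{km}\}\le CJ^2M\delta .
$$

The Fourier transform of the indicator of the unit ball is bounded by $C\|\zeta\|^{-(m+1)/2}$ (Stein, 1993, Chapter VIII). By scaling, the squared modulus of the transform of $\mathbb I_{B(0,\varepsilon)}$ is at most $C\varepsilon^{m-1}\|\zeta\|^{-m-1}$. Plancherel's theorem completes the proof. $\square$

**Lemma 2.** *There is an integer $h$, depending only on $m$, with the following property. Let $K$ be a cube of side $\delta\le\varepsilon$ whose center lies on $\partial B(x,\varepsilon)$. Divide $K$ into $h^m$ congruent subcubes, and select any one point in each. Then every polynomial $q$ of degree less than $m$ satisfies $|\mathbb I_{B(x,\varepsilon)}-q|\ge1/4$ at some selected point.*

*Proof.* By equivalence of norms, there is $\gamma=\gamma(m)\ge1$ such that $\sup_K\|\nabla q\|\le(\gamma/\delta)\sup_K|q|$. Take $h>30\gamma\sqrt m$, and let $\rho=\sqrt m\,\delta/h$ be the diameter of a subcube.

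Suppose all the errors are below $1/4$. Then
$$
\sup_K|q|\le5/4+(\gamma\rho/\delta)\sup_K|q|,
$$
so $\sup_K|q|\le5/2$.

Move a distance $2\rho$ from the center of $K$ along the inward normal to the sphere, and likewise along the outward normal. Both resulting points lie in $K$. Of the selected points in their subcubes, one is inside the ball and one is outside, and they are at most $6\rho$ apart. The values of $q$ at these two points differ by at most $15\gamma\rho/\delta<1/2$. The values of the indicator differ by 1, which is a contradiction. $\square$

### C.2 Proof of Proposition 5

Fix $i$, and condition on $X_i=x$. Let $J=h^m$.

*Step 1: the test vector.* Let $s_j=1$ if $x_j\le1/2$, and $s_j=-1$ otherwise. Consider the cap
$$
\big\{x+\varepsilon e:\ \|e\|=1,\ s_je_j\ge1/(2\sqrt m)\text{ for all }j\big\}.
$$
Choose a maximal subset of the cap with pairwise distances greater than $\sqrt m\,\delta$. It has $M\asymp t_0^2$ points. The axis-parallel cubes $K_1,\dots,K_M$ of side $\delta$ centered at these points are disjoint, and they lie in $[0,1]^m\cap B(x,2\varepsilon)$. Subdivide each cube as in Lemma 2.

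For $I\subseteq[n]\setminus\{i\}$, call $K_a$ *full* if each of its subcubes contains some $X_j$ with $j\in I$. In a full cube, select the point of smallest index in $I$ from each subcube. Fit $\mathbb I_{B(x,\varepsilon)}$ at these $J$ points by least squares, using polynomials of degree less than $m$. Let $u^I_j$ be the residual at $X_j$ if $X_j$ is selected, and zero otherwise.

Within a full cube, the residual vector has the following properties:

- it annihilates polynomials of degree less than $m$;
- its squared norm lies in $[1/16,J]$, by Lemma 2;
- its $\ell^1$ norm is at most $J$.

Define
$$
F^I(z)=\sum_ju^I_j\,\mathbb I\{\|z-X_j\|\le\varepsilon\}.
$$
This function vanishes outside $B(x,3\varepsilon)$. Lemma 1 and the identity $n\delta\varepsilon^{m-1}=t_0^2$ give the deterministic bounds
$$
\|F^I\|_\infty\le Ct_0^2,\qquad n\|F^I\|_2^2\le Ct_0^4 .\tag{5}
$$
Our test vector is $u=u^{[n]\setminus\{i\}}$. It satisfies $\|u\|^2\le JM\le Ct_0^2$.

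*Step 2: the numerator in (1).* A least squares residual is orthogonal to the fit. Therefore
$$
(Au)_i=\sum_ju_j\,\mathbb I_{B(x,\varepsilon)}(X_j)=\|u\|^2\ge\tfrac1{16}\,\#\{\text{full cubes}\}.
$$

Each subcube has probability mass at least $p_{\min}/(Jn)$. Split the other $n-1$ indices into $J$ groups of size at least $n/(2J)$. A given cube is full if each group hits its own designated subcube. These $J$ events are independent, so the cube is full with probability at least $c$.

Multinomial counts are negatively associated, and so are increasing functions of disjoint sets of these counts. A sum of negatively associated indicators with mean $\mu$ falls below $\mu/2$ with probability at most $e^{-\mu/8}$ (Dubhashi and Ranjan, 1998). Hence the event
$$
\mathcal G_i=\{(Au)_i\ge ct_0^2\}
$$
has probability at least $1-e^{-ct_0^2}$.

*Step 3: the quadratic form.* Fix $k,l\ne i$, possibly equal, and let $I=[n]\setminus\{i,k,l\}$. Deleting $X_k$ and $X_l$ changes the construction in at most two cubes, so $\|u-u^I\|_1\le4J$. Also
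$$
(Au)_k=F^{[n]\setminus\{i\}}(X_k)-u_k .
$$
It follows that $|(Au)_k|\le\bar F(X_k)$ and $|(Au)_l|\le\bar F(X_l)$, where
$$
\bar F=|F^I|+5J\,\mathbb I_{B(x,3\varepsilon)} .
$$
The function $\bar F$ is independent of $(X_k,X_l)$. It also satisfies (5), because $n\varepsilon^m=d\le t_0^4$ when $m\ge2$. Integrating over $X_k$ and $X_l$ gives
$$
\mathbb E(Au)_k^4\le Ct_0^8/n,\qquad \mathbb E\big[(Au)_k^2(Au)_l^2\big]\le Ct_0^8/n^2\quad(k\ne l).
$$
Together with $(Au)_i\le Ct_0^2$, these bounds imply $\mathbb E\|Au\|^4\le Ct_0^8$.

*Step 4: conclusion.* On $\mathcal G_i$, inequality (1) gives
$$
\ell_i(t_0)^{-1}\le C\big(1+\|Au\|^2/t_0^4\big).
$$
Therefore $\mathbb E[\ell_i(t_0)^{-2}\,\mathbb I_{\mathcal G_i}]\le C$, uniformly in $x$. Apply Markov's inequality to the sum over $i$, and a union bound to the complements of the events $\mathcal G_i$. $\square$

## Appendix D Factorization of neighborhood graphs

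**Proof of Proposition 6.** Choose integers $k_0\le k_1$ with
$$
2^{-k_0}\le\varepsilon<2^{1-k_0},\qquad 2^{-k_1}\le n^{-1/m}<2^{1-k_1}.
$$
For a dyadic cube $K$ with center $z_K$, put $\chi_{Kj}=\mathbb I\{\|z_K-X_j\|\le\varepsilon\}$.

For $k_0\le k\le k_1$, let $L_k$ be the zero-one matrix recording which dyadic cube of side $2^{-k}$ contains each $X_i$. Each of its rows has a single 1. Define $R_k$, with rows indexed by these cubes, by
$$
(R_{k_0})_{Kj}=\chi_{Kj},\qquad (R_k)_{Kj}=\chi_{Kj}-\chi_{K'j}\quad(k>k_0),
$$
where $K'$ is the parent of $K$. The sum $\sum_kL_kR_k$ telescopes. Its $(i,j)$ entry is $\chi_{K(i)j}$, where $K(i)$ is the cube of side $2^{-k_1}$ containing $X_i$. Let $R_*=A-\sum_kL_kR_k$.

Each column of $R_{k_0}$ has $O(1)$ nonzero entries. For $k>k_0$, the entry $(R_k)_{Kj}$ vanishes unless $z_K$ is within $\sqrt m\,2^{-k}$ of the sphere $\partial B(X_j,\varepsilon)$. Comparing volumes, for every $k$ we get
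$$
\|R_k\|_F^2\le Cn(\varepsilon2^k)^{m-1}\le Cnt_0^2\,2^{-(k_1-k)} .
$$

For $i\ne j$, the entry $(R_*)_{ij}$ vanishes unless $\|X_i-X_j\|$ is within $\sqrt m\,n^{-1/m}$ of $\varepsilon$. That event has probability at most $Ct_0^2/n$. All entries of $R_*$ lie in $\{-1,0,1\}$, so $\mathbb E\|R_*\|_F^2\le Cnt_0^2$.

Put $a_k=2^{-(k_1-k)/4}/16$, so that $\sum_ka_k\le1/2$. Let
$$
L=\big[\,a_{k_0}L_{k_0},\ \dots,\ a_{k_1}L_{k_1},\ I/2\,\big],
$$
and let $R$ stack the matrices $R_k/a_k$ and $2R_*$ vertically. Then $A=LR$, and the rows of $L$ have $\ell^1$ norm at most 1. Finally,
$$
\|R\|_F^2\le Cnt_0^2\sum_{j\ge0}2^{-j/2}+4\|R_*\|_F^2 .
$$
Markov's inequality for the last term completes the proof. $\square$

## Appendix E Proofs of the main results

**Proof of Theorem 1.** For the lower bounds, apply parts (a) and (b) of Proposition 3 to a maximizer in the definition of $\omega_r^\bullet$.

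For the upper bounds, let $Q$ attain the minimum in Proposition 2, and use $\hat\tau_{Q^\circ}$. The set $\mathcal T^\bullet$ is symmetric, and its members have zero diagonal. So the absolute bias is at most $\omega_r^\bullet$. Also $N_r(Q^\circ)/n\le2\omega_r^\bullet$. By Proposition 1, the variance is at most $20\kappa\sigma^{-4}(\omega_r^\bullet)^2$. The factor $\kappa$ is absent for additive schedules. $\square$

**Total effects.** The direct effect is $n^{-1}\sum_i\mathbb ED_iy_i$, and $\hat\tau_I$ is unbiased for it. The proofs of (2) and (3) do not use the zero diagonal, so they apply with $Q=I$ and $h_i=D_iy_i$. By Efron–Stein, $\mathrm{Var}(h_i)\le4\sigma^2/d_i\le1/d_i$. Hence
$$
\mathrm{Var}(\hat\tau_I)\le5\kappa\sigma^{-4}/n,
$$
and $\kappa$ is again absent in the additive case. Since $P/\sqrt n\in\mathcal T^\bullet\cap\mathcal B_r$, we always have $(\omega_r^\bullet)^2\ge1/n$. Adding $\hat\tau_I$ to our estimators therefore preserves their rates. The lower bounds carry over, because the schedules in Appendix B have no direct effect.

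**Proof of Corollary 1.** The feasible set is convex and invariant under automorphisms of $G$. Averaging a maximizer over the automorphism group gives one of the form $\theta P$, with $\theta\in[0,1]$. This matrix lies in $\mathcal B_2$ exactly when $\theta\mathcal E\le d\sqrt n$.

Since $\mathcal B_\infty\subseteq\mathcal B_2$, it remains to show that the same condition places $\theta P$ in $\mathcal B_\infty$. The matrix $|A|=(A^2)^{1/2}$ commutes with every automorphism, so its diagonal entries all equal $\mathcal E/n$. Take
$$
L=(n/\mathcal E)^{1/2}|A|^{1/2},\qquad R=(\theta/d)(\mathcal E/n)^{1/2}\,\mathrm{sign}(A)\,|A|^{1/2}.
$$
Then $LR=\theta P$, $LL^\top\in\mathcal S_\infty$, and $\|R\|_F=\theta\mathcal E/(d\sqrt n)\le1$. The final claim follows from Theorem 1, since $\kappa=1$. $\square$

**Proof of Theorem 2.** For $x\in[0,1]^m$, the ball $B(x,\varepsilon)$ has probability mass of order $\varepsilon^m$. Chernoff's bound shows that, with probability at least $1-2ne^{-cd}$,
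$$
cd\le d_i\le Cd\quad\text{for all }i.\tag{6}
$$
On this event $\kappa\le C$. Apply Propositions 5 and 6 with $\eta/2$ in place of $\eta$. For $C_0$ large, their conclusions and (6) hold together with probability at least $1-\eta-1/n$.

*Upper bound.* We have $V(t_0)\le Cd^2/(\eta nt_0^2)$. Each $\ell_i(t)$ decreases in $t$, so $V(t)\le4V(t_0)$ for $t\in[t_0/2,t_0]$. This interval contains a power of two in $[1,n]$. Hence $V(\hat t)\le4V(t_0)$, and Proposition 4 gives the claim.

*Lower bound.* Let $T=(\theta/d)A$, where
$$
\theta^2=c\,\eta\min\{1,\ d^2/(nt_0^2)\}
$$
and $c$ is small. By (6), $T\in\mathcal T^{\rm an}$ and $\tau(T)\ge c'\theta$. By Proposition 6, $T$ has a factorization meeting the conditions of Proposition 3(c). That proposition treats the graph and the points as fixed and known, and it gives the claim. $\square$

**Proof of Theorem 3.** We work on the event (6).

*Upper bound.* The estimator $\hat\tau_A$ is unbiased over $\mathcal F_\infty^{\rm gen}$. Moreover $N_\infty(A)^2\le n\|A\|_{\rm op}^2\le Cnd^2$. Proposition 1 bounds its risk by $Cd^2/n$. The estimator $0$ has risk at most 1.

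*Lower bound.* Partition $[0,1]^m$ into at most $C\varepsilon^{-m}$ cubes of diameter at most $\varepsilon$. Let $B$ be the zero-one matrix recording which cube contains each point, and let $n_a$ be the number of points in cube $a$. Set
$$
T=\frac\theta d(BB^\top-I)=\begin{bmatrix}B/2&I/2\end{bmatrix}\cdot\frac{2\theta}d\begin{bmatrix}B^\top\\-I\end{bmatrix},\qquad \theta^2=c\min\{1,d^2/n\}.
$$
Points in the same cube are adjacent, so $T\in\mathcal T^{\rm gen}$ when $c$ is small. The rows of the left factor have $\ell^1$ norm 1. The right factor has squared Frobenius norm $8\theta^2n/d^2\le1$. By Cauchy–Schwarz, $\sum_an_a^2\ge c'nd$, so for $d$ large
$$
\tau(T)=\frac\theta{nd}\Big(\sum_an_a^2-n\Big)\ge c''\theta .
$$
Proposition 3(c) completes the proof. $\square$
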